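# A short uniform definition of the integers in reduced indecomposable polynomial rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barone, Caro and Naziazeno proved that one parameter-free formula defines the prime subring of $R[x]$ for every reduced indecomposable ring $R$. We give a self-contained proof of about one page, with a shorter formula and no case distinction on $R$. We also reprove their interpretability and undecidability theorems by a single construction that works in every characteristic.

## 1. Introduction

Rings are commutative with $1\neq0$. A ring is *reduced* if it has no nonzero nilpotents, and *indecomposable* if its only idempotents are $0$ and $1$. We write $\mathbb N=\{0,1,2,\dots\}$. Formulas are in the language $(0,1,+,\cdot)$, with subtraction and divisibility as the usual abbreviations.

For an element $p$ of a ring, let $P_p$ be the set of all $y$ satisfying

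$$\pi(y,p):\qquad p-1\mid y-1\ \ \wedge\ \ \forall g\,\bigl(g\mid y\ \to\ (g\mid 1\ \vee\ p\mid g)\bigr).$$

Write $qP_p\subseteq P_p$ for $\forall y\,(\pi(y,p)\to\pi(qy,p))$. Our formula is

$$\nu(t):\qquad \forall p\,\forall q\,\Bigl[\,qP_p\subseteq P_p\ \to\ \exists y\in P_p\ \ (q-1)^2\mid y-1-t(q-1)\Bigr].$$

**Theorem 1.** *For every reduced indecomposable ring $R$, the formula $\nu(t)$ defines $\{n\cdot1:n\in\mathbb N\}$ in $R[x]$. Hence $\nu(t-1)$ defines $\{n\cdot 1:n\ge1\}$, and $\nu(t)\vee\nu(-t)$ defines the prime subring.*

This gives the main theorem of Barone, Caro and Naziazeno ([2, Theorem 6.11]; see also [3]) at full strength. The formula has no parameters and depends neither on $R$ nor on its characteristic. As in [2], no choice principle is used.

We also recover the other two principal results of [2].

**Theorem 2.** *There is a two-dimensional parameter-free interpretation of $(\mathbb N,+,\cdot)$ in $R[x]$, given by the same formulas for all reduced indecomposable rings $R$. In particular, $R[x]$ interprets the ring $\mathbb Z$ and has an undecidable theory.*

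### Previous results

R. Robinson [10, §2] defined the integers in $R[x]$ when $R$ is a domain of characteristic zero that is definable in $R[x]$. He also proved that every polynomial ring over a domain is undecidable. Naziazeno [8] gave a more elementary proof of the first result.

The simplest earlier proof I know in the generality of Theorem 1 is that of [2]. It first defines the powers of $x$, with $x$ as a parameter. It then:

1. constructs several definable sets of elements that can replace the parameter $x$;
2. proves that a polynomial over an infinite reduced indecomposable ring is determined by its values;
3. uses this to define the powers of each constant when $R$ is not a field;
4. gives one formula for rings in which all nonzero integers are units, and another for nonfields $R$ of characteristic zero;
5. joins the two formulas by a sentence that selects the right case.

The interpretation in [2] treats separately nonfields, fields of characteristic zero and fields of positive characteristic. The later paper [4] corrects the last case and extends interpretability and undecidability to all indecomposable $R$. It also uses different constructions for different classes of coefficient rings.

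### What is new

The contribution is the formula $\nu$ and the proofs. Two observations replace all of steps 1–5.

* **Use a modulus of large degree.** In [2] an exponent $n$ is recovered from $p^n$ modulo $p-1$ for linear $p$. This determines only one value of the polynomial $t$, and much of the work goes into forcing $t$ to be constant. We work modulo $x^k-1$ with $k>\deg t$, which determines $t$ itself.
* **Do not identify the good parameters.** The hypothesis $qP_p\subseteq P_p$ makes every natural number pass the test, whatever $p$ and $q$ are. So $P_p$ has to be computed only for $p=x$.

For Theorem 2 we represent $n$ by the function $f\mapsto f^n$ on $R[x]$. This function does not depend on a choice of variable, so the "connectivity" arguments that [2, 4] use to compare exponents of different bases are not needed.

### Borrowed ideas

The formula $\pi$ comes from [10, p. 145], [8] and [2]. Lemma 3 below is essentially one direction of [2, Theorem 5.3]. We prove it from scratch through the classical description of the units of $R[x,x^{-1}]$ (see [6]), by a coefficient argument in the style of Armendariz [1].

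The use of the congruence (B) below in definability goes back to J. Robinson and M. Davis. Mazur, Rubin and Shlapentokh [7] quantify it in the form "for every $q$ there is a $y$" over groups of algebraic units. The second half of our proof of Theorem 1 is a polynomial analogue of their argument for groups of rank one.

Removing parameters by intersecting inductive sets is a device of J. Robinson [9]. Representing numbers by functions is in the spirit of Church's numerals [5].

## 2. Proof of Theorem 1

Let $R$ be reduced and indecomposable, and put $S=R[x]$. We use two facts that hold over any ring. The first follows by looking at leading coefficients, and the second by expanding $(1+(q-1))^n$.

**(A)** A monic polynomial of degree $k$ is not a zero divisor, and it divides no nonzero polynomial of degree less than $k$.

**(B)** $q^n\equiv 1+n(q-1)\pmod{(q-1)^2}$ for all $q\in S$ and $n\in\mathbb N$.

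**Lemma 3.** $P_x=\{x^n:n\in\mathbb N\}$.

*Proof.* We first show that every divisor of $x^n$ has the form $ux^i$ with $u$ a unit of $R$. Let $gh=x^n$, where $g=\sum g_ix^i$ and $h=\sum h_jx^j$.

Among the pairs $(i,j)$ with $g_ih_j\ne0$, take one with $i+j$ maximal. If $(a,b)$ is any other pair of indices with $a+b=i+j$, then either $a>i$ and $g_ah_j=0$, or $b>j$ and $g_ih_b=0$. Hence

$$g_ih_j\sum_{a+b=i+j}g_ah_b=(g_ih_j)^2,$$

which is nonzero because $R$ is reduced. The sum is the coefficient of $x^{i+j}$ in $gh=x^n$, so $i+j=n$. The same argument, with the inequalities reversed, applies when $i+j$ is minimal. Therefore

$$g_ah_b=0\qquad\text{whenever } a+b\ne n.$$

Put $e_i=g_ih_{n-i}$ for $0\le i\le n$. Then $\sum e_i=1$, and $e_ig_a=0$ for all $a\ne i$. Thus $e_i=e_i\sum_a e_a=e_i^2$. Since $R$ is indecomposable, each $e_i$ is $0$ or $1$, and so some $e_i$ equals $1$. For this $i$ the coefficient $g_i$ is a unit, and $g_a=0$ for all $a\neq i$. So $g=g_ix^i$, as claimed.

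In particular, every divisor of $x^n$ is a unit or a multiple of $x$. Since also $x-1\mid x^n-1$, we have $x^n\in P_x$.

Conversely, let $y\in P_x$. Then $y(1)=1$, so $y\ne0$ and we can write $y=x^ng$ with $x\nmid g$. By the definition of $P_x$, the divisor $g$ of $y$ divides $1=x^0$. So $g$ is a monomial not divisible by $x$, that is, a constant. Hence $g=y(1)=1$. ∎

*Proof of Theorem 1.* Let $n\in\mathbb N$, and let $p,q\in S$ satisfy $qP_p\subseteq P_p$. Directly from the definition, $1\in P_p$. Hence $q^n\in P_p$, and by (B) the element $y=q^n$ is the required witness for $t=n\cdot1$. So $\nu(n\cdot 1)$ holds.

Conversely, suppose that $\nu(t)$ holds. Choose $k\ge1$ with $k>\deg t$, and take $p=x$ and $q=x^k$. By Lemma 3 we have $qP_x\subseteq P_x$, and the witness $y$ is a power of $x$. So for some $m\in\mathbb N$,

$$x^m\equiv1+t(q-1)\pmod{(q-1)^2}.\tag{1}$$

Write $m=kn+r$ with $0\le r<k$. Reducing (1) modulo $q-1=x^k-1$ gives $x^k-1\mid x^r-1$, so $r=0$ by (A). Thus $x^m=q^n$, and comparing (1) with (B) gives

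$$(q-1)^2\mid(t-n)(q-1).$$

By (A) we may cancel $q-1$, so $x^k-1\mid t-n$. Since $\deg(t-n)<k$, (A) gives $t=n\cdot1$. ∎

## 3. Proof of Theorem 2

We keep $R$ and $S$ as above.

**Step 1: multiplying exponents.** This step is R. Robinson's [10, §4b]. The bijection $\mathbb N\to P_x$, $n\mapsto x^n$, sends $1$ to $x$ and sums to products. Moreover,

$$k\mid m\iff x^k-1\mid x^m-1.$$

For $k\ge1$ this follows from division with remainder and (A), as above. For $k=0$ both sides say that $m=0$.

Multiplication in $\mathbb N$ is definable from $1$, addition and divisibility. Indeed, $L(a)=a(a+1)$ is the unique natural number whose multiples are exactly the common multiples of $a$ and $a+1$, and

$$c=ab\iff L(a+b)=L(a)+L(b)+c+c.$$

Translating this definition to $P_x$ gives a formula $\mu(p;q,y,z)$, independent of $R$, such that

$$S\models\mu(x;q,y,z)\iff(q,y,z)=(x^k,x^n,x^{kn})\ \text{ for some }k,n\in\mathbb N.$$

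**Step 2: defining the power maps.** For $p,y\in S$, define a binary relation on $S$ by

$$E_{p,y}=\bigl\{(f,g):\ \forall q\,\forall z\,\bigl(\mu(p;q,y,z)\to q-f\mid z-g\bigr)\bigr\}.$$

Let $G_n=\{(f,f^n):f\in S\}$, where $f^0=1$ for all $f$. We claim that

$$E_{x,x^n}=G_n.\tag{2}$$

A pair $(f,g)$ lies in $E_{x,x^n}$ exactly when $x^k-f\mid x^{kn}-g$ for all $k$. Since $x^k-f\mid x^{kn}-f^n$, this says that $x^k-f\mid f^n-g$ for all $k$. For large $k$, the polynomial $x^k-f$ is monic of degree $k>\deg(f^n-g)$. By (A), the condition holds if and only if $g=f^n$. This proves (2).

**Step 3: removing the parameter.** Put $\mathcal F_p=\{E_{p,y}:y\in P_p\}$. Call $p$ *inductive* if $\mathcal F_p$ contains $S\times\{1\}$ and is closed under the operation

$$E\longmapsto\{(f,fg):(f,g)\in E\}.$$

This is a first-order property of $p$. Quantifying over $\mathcal F_p$ means quantifying over $y\in P_p$, and equality of two definable relations is first-order.

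If $p$ is inductive, then $\mathcal F_p$ contains every $G_n$, by induction on $n$. By Lemma 3 and (2), $\mathcal F_x=\{G_n:n\in\mathbb N\}$, and in particular $x$ is inductive. Therefore the set

$$D=\{(a,b)\in S^2:\ E_{a,b}\in\mathcal F_p\text{ for every inductive }p\},$$

which is definable without parameters, consists exactly of the pairs $(a,b)$ such that $E_{a,b}=G_n$ for some $n$. This $n$ is unique, as one sees by taking $f=x$. By (2), the resulting map $D\to\mathbb N$ is onto.

Finally, for $l,m,n\in\mathbb N$,

$$\begin{aligned}
m=n&\iff \forall f\in S\quad f^m=f^n,\\
l=m+n&\iff \forall f\in S\quad f^l=f^mf^n,\\
l=mn&\iff \forall f\in S\quad f^l=(f^m)^n.
\end{aligned}$$

The implications from right to left again follow by taking $f=x$. If $(a,b)\in D$ represents $n$, then "$g=f^n$" is expressed by "$(f,g)\in E_{a,b}$". So the three right-hand sides are parameter-free first-order conditions on representatives in $D$. None of these formulas depends on $R$, and we have the required interpretation.

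The ring $\mathbb Z$ is interpretable in $\mathbb N$ by formal differences. The theory of $(\mathbb N,+,\cdot)$ is undecidable (Gödel, Church), and our interpretation reduces it effectively to the theory of $S$. So the theory of $S$ is undecidable. ∎

**Remark (several variables).** Both theorems hold, with the same formulas, in $R[X]$ for any nonempty set $X$ of variables. Over a reduced ring, a nonzero polynomial $f$ in one variable satisfies $\deg f^n=n\deg f$, so nilpotent and idempotent polynomials are constant. Each polynomial involves only finitely many variables, so by induction $R'=R[X\setminus\{x\}]$ is reduced and indecomposable for any $x\in X$. Now apply the theorems to $R'[x]=R[X]$.
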